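# The fractional diffusion limit with Maxwell boundary conditions in every Lipschitz domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the fractional diffusion limit of linear kinetic equations with heavy-tailed equilibria in any bounded Lipschitz domain, in any dimension, under Maxwell's boundary condition with any measurable accommodation coefficient. The result covers the linear Boltzmann, Fokker–Planck and Lévy–Fokker–Planck operators. The whole family converges strongly, uniformly for $t\ge t_0>0$, to a self-adjoint evolution with form domain $H^s(\Omega)$. We also prove, in smooth convex domains, the optimal Hölder estimates that Cesbron, Mellet and Puel conjectured for their fractional Neumann problem.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected Lipschitz open set with outer normal $n$. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Let $F$ be a bounded radial probability density with
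$$|v|^{d+\alpha}F(v)\to\gamma>0\quad\text{as }|v|\to\infty,\qquad \alpha>0 .$$
We study $\varepsilon^{2s}\partial_tf+\varepsilon v\cdot\nabla_xf=Qf$ for three collision operators. A prime denotes evaluation at $v'$.

* **(B) Linear Boltzmann.** $Qf=F\int k(v,v')f'\,dv'-\nu f$. Here $k\simeq\langle v\rangle^\beta\langle v'\rangle^\beta$, $\nu(v)=\int k(v,v')F'dv'=\int k(v',v)F'dv'$, and $|v|^{-\beta}\nu(v)\to1$. The case $k\equiv1$ is the *relaxation model*.
* **(FP) Fokker–Planck.** $Qf=\operatorname{div}_v(F\nabla_v(f/F))$ with $F=\gamma\langle v\rangle^{-d-\alpha}$. Set $\beta=-2$.
* **(LFP) Lévy–Fokker–Planck.** $Qf=\operatorname{div}_v(vf)-(-\Delta_v)^{\alpha/2}f$ with $\hat F(\xi)=e^{-|\xi|^\alpha/\alpha}$, so that $F\simeq\langle v\rangle^{-d-\alpha}$. Set $\beta=0$.

We work in the fractional regime $\beta<\min(\alpha,2-\alpha)$ and put
$$q=\alpha-\beta,\qquad 2s=\frac{q}{1-\beta}\in(0,2).$$
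With $f=Fh$ and $Lh=Q(Fh)/F$, the problem is
$$\varepsilon^{2s}\partial_th+\varepsilon v\cdot\nabla_xh=Lh,\qquad h(0)=h_{\rm in},\tag{1}$$
with Maxwell's condition for $x\in\partial\Omega$ and $v\cdot n<0$:
$$h(x,v)=(1-a)\,h(x,R_xv)+a\,b,\qquad b=\frac{\int_{v\cdot n>0}h\,(v\cdot n)F\,dv}{\int_{v\cdot n>0}(v\cdot n)F\,dv}.\tag{2}$$
Here $R_xv=v-2(v\cdot n)n$, and $a:\partial\Omega\to[0,1]$ is measurable. If $\alpha\le1$, equivalently $s\le1/2$, the flux of $F$ is infinite and diffuse reflection is undefined. We then take $a\equiv0$ and $b=0$.

Proposition 5 shows that (1)–(2) defines a contraction semigroup on $\mathcal H=L^2(F\,dx\,dv)$.

### 1.2 Previous results

In $\mathbb R^d$ the limit is known for (B) [MMM], (LFP) [CMT] and (FP) [LP, FT]. A unified treatment is in [BM]. Absorbing walls are treated in [AS, C1]. For reflecting walls, the best results I know are the following.

* **Specular reflection.** Cesbron treats (LFP) in a half-space or a ball [C1]. He treats the relaxation model under a regularity hypothesis on the billiard flow, verified for balls [C2].
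* **Condition (2) with $a>0$.** For the relaxation model in a half-space, [CMP1] ($a=1$) and [C2] (constant $a$) obtain weak subsequential limits, in a class where uniqueness is not known. Cesbron, Mellet and Puel [CMP2] identify the limit for $d=1$ and $a=1$. They leave higher dimensions open and conjecture that their Hölder estimates hold there.
* **Other diffuse laws.** Béthencourt and Fournier [BF] prove convergence in law for the relaxation model in smooth strongly convex domains. They allow a wide class of re-emission laws $2G(v)1_{v\cdot n<0}$, with no specular part. Béthencourt [Be] treats (FP) on the half-line.
* **Uniform estimates.** Herda, Pegon and Tristani [HPT] prove hypocoercivity uniformly in $\varepsilon$ under (2) in $C^2$ domains. They do not study the limit.

### 1.3 New results

The limit operator is defined by a stationary problem for the very fast particles. On $W=\mathbb R^d\setminus\{0\}$ put
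$$z=|w|^{-\beta}w,\qquad dm=\gamma|w|^{-d-q}dw=\tfrac{\gamma}{1-\beta}|z|^{-d-2s}dz,$$
$$\Lambda=-1\ \ \text{(B)},\qquad \Lambda=|w|^2\Delta_w-(d+\alpha)\,w\cdot\nabla_w\ \ \text{(FP)},\qquad \Lambda=w\cdot\nabla_w-\alpha\ \ \text{(LFP)}.$$
Let $\Sigma=\partial\Omega\times W$ and $\Sigma_\pm=\{\pm w\cdot n>0\}$. For $u\in C^\infty(\overline\Omega)$, the *cell problem* is
$$z\cdot\nabla_x(u+G)=\Lambda G,\qquad G(x,w)=(1-a)G(x,R_xw)\text{ on }\Sigma_-,\qquad G\in L^\infty\cap L^2(dx\,dm).\tag{3}$$
Fix a smooth nonincreasing $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Write $\chi_R(w)=\chi(|w|/R)$.

**Theorem 1.** *For each of the three models, the following hold.*

*(i) Problem (3) has a unique solution $G_u$. For $u,\psi\in C^\infty(\overline\Omega)$ the limit*
$$\mathcal E(u,\psi)=-\lim_{R\to\infty}\iint\chi_R\,G_u\;z\cdot\nabla\psi\,dm\,dx$$
*exists. It extends to a nonnegative symmetric form on $H^s(\Omega)$ with $\mathcal E(u,u)+\|u\|_{L^2}^2\simeq\|u\|_{H^s}^2$. The kernel of the associated self-adjoint operator $A$ consists of the constants.*

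*(ii) Let $h_{\rm in}\in\mathcal H$ and $\rho_{\rm in}=\int h_{\rm in}F\,dv$. For every $t_0>0$, the solution $h^\varepsilon$ of (1)–(2) satisfies*
$$\lim_{\varepsilon\to0}\ \sup_{t\ge t_0}\|h^\varepsilon(t)-e^{-tA}\rho_{\rm in}\|_{\mathcal H}=0 .$$
*If $h_{\rm in}$ does not depend on $v$, one may take $t_0=0$.*

For (B) and (LFP) the operator is explicit. Follow the billiard path from $x$ in direction $y/|y|$ for a length $|y|$. At each collision point $x_i$, stop with probability $a(x_i)$. Let $T_yu(x)$ be the expected value of $u$ at the final position.

**Theorem 2.** *Put $\kappa=\gamma\Gamma(2s)/(1-\beta)$ for (B) and $\kappa=\gamma$ for (LFP). Let $u,\psi\in C^\infty(\overline\Omega)$. If $s>1/2$, then*
$$\mathcal E(u,\psi)=\kappa\int_\Omega\int_{\mathbb R^d}\big(T_yu(x)-u(x)\big)\frac{y\cdot\nabla\psi(x)}{|y|^{d+2s}}\,dy\,dx.\tag{4}$$
*For $a\equiv1$ this becomes*
$$\mathcal E(u,\psi)=\frac{\kappa}{2s-1}\iint_{[x,y]\subset\Omega}\frac{\big((y-x)\cdot\nabla u(y)\big)\big((y-x)\cdot\nabla\psi(x)\big)}{|x-y|^{d+2s}}\,dx\,dy.\tag{5}$$
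*For $a\equiv0$ and any $s\in(0,1)$,*
$$\mathcal E(u,u)=s\kappa\int_\Omega\int_{\mathbb R^d}\frac{|T_yu(x)-u(x)|^2}{|y|^{d+2s}}\,dy\,dx.\tag{6}$$

If $\Omega$ is convex, (5) is a multiple of $\int D_N^{2s-1}[u]\cdot\nabla\psi$ in the notation of [CMP2]. So $A$ is a multiple of their operator $(-\Delta)^s_N$, with the condition $D_N^{2s-1}[u]\cdot n=0$. The next theorem gives the estimates they conjectured.

**Theorem 3.** *Let $d\ge2$, let $\Omega$ be convex and $C^\infty$, let $s\in(1/2,1)$, and let $A$ be defined by (5). If $u+Au=g\in L^\infty(\Omega)$, then for every $\sigma\in(0,1)$*
$$\|u\|_{C^s(\overline\Omega)}+\|\delta^{1-s}\nabla u\|_\infty+\|u\|_{C^\sigma(\partial\Omega)}\le C_\sigma\|g\|_\infty .$$
*If $g\in C^\vartheta(\overline\Omega)$ with $0<\vartheta<1-s$, then*
$$\sup_{x\ne y}\ \min(\delta(x),\delta(y))^{s+\vartheta}\,\frac{|\nabla u(x)-\nabla u(y)|}{|x-y|^{2s-1+\vartheta}}\le C\|g\|_{C^\vartheta}.$$
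*The exponent $s$ cannot be improved, even in a ball.*

As in [CMP2], the wall has the same equilibrium as the bulk. The other wall laws of [BF, Be] are not covered, and no rate of convergence is claimed.

**Method.** Earlier analytic proofs build test functions satisfying the dual wall condition. This requires regularity of the limit problem or of the billiard flow. We instead take a weak limit of the high-velocity tail of the solution. That limit solves the cell problem, which forces the limit density into $L^2_tH^s_x$. Uniqueness is then variational, and Theorem 3 is not needed for Theorem 1.

The velocity rescaling comes from the whole-space theory [LP, BM]. Smoothing at a velocity-dependent scale appears in [HPT]. Lemma 4 adapts the regularization approach to kinetic traces (see [Mi]). Section 6 uses Nirenberg's tangential differentiation.

## 2. Green's formula and the kinetic equation

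Let $(Y,\lambda,M)$ denote either $(\mathbb R^d,F\,dv,L)$ or $(W,m,\Lambda)$. The formal adjoint $M^*$ in $L^2(\lambda)$ maps $C_c^\infty(Y)$ continuously into $L^1(\lambda)$, and $\int L^*\theta\,F=0$. For (B) and (FP), $\Lambda^*=\Lambda$. For (LFP), $L^*=-v\cdot\nabla-(-\Delta)^{\alpha/2}$ and $\Lambda^*=-w\cdot\nabla$.

### 2.1 Dissipation

The quantity $D(g)=M(g^2)-2gMg$ is given by
$$\begin{array}{lll}
&M=L&M=\Lambda\\[2pt]
\text{(B)}&\int k(v,v')(g'-g)^2F'dv'&g^2\\[2pt]
\text{(FP)}&2|\nabla g|^2&2|w|^2|\nabla g|^2\\[2pt]
\text{(LFP)}\quad&cF^{-1}\int(g'-g)^2|v-v'|^{-d-\alpha}F'dv'\quad&\alpha g^2 .
\end{array}$$
If $g$ is bounded and the distribution $Mg$ is locally bounded, then $D(g)\in L^1_{\rm loc}$ and
$$\int g^2M^*\theta\,d\lambda=\int\big(2gMg+D(g)\big)\theta\,d\lambda\qquad(\theta\in C_c^\infty(Y)).\tag{7}$$
For (B) this is algebra. For (FP), ellipticity gives $g\in H^2_{\rm loc}$. For $\Lambda$ in (LFP), $g$ is locally Lipschitz on almost every ray.

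For $L$ in (LFP), let $g_\tau=((Fg)*j_\tau)/F$, where $j_\tau$ is a mollifier. These functions are smooth and uniformly bounded, and they converge a.e. to $g$. Friedrichs' commutator lemma gives $Lg_\tau\to Lg$ in $L^2_{\rm loc}$. Applying (7) to $g_\tau-g_{\tau'}$ and using Fatou's lemma gives $D(g_\tau-g)\to0$ in $L^1_{\rm loc}$. So (7) passes to the limit.

Let $\|g\|_\beta^2=\int g^2\langle v\rangle^\beta F$, and let $\pi g$ be the mean of $g$ for the finite measure $\langle v\rangle^\beta F\,dv$. For bounded $g$ and $R\ge1$,
$$\|g-\pi g\|_\beta^2\le C\int D(g)F\,dv,\qquad \|L^*\chi_R\|_{L^1(F)}\le CR^{-q}.\tag{8}$$
These are checked as follows.

* For (B), the first bound follows from the lower bound on $k$. Also $\|L^*(1-\chi_R)\|_{L^1(F)}\le2\int_{|v|>R}\nu F$.
* For (FP), the first bound is the Hardy–Poincaré inequality, which follows from the radial Hardy inequality on $|v|>1$ and Poincaré's inequality on a ball. Also $|L^*\chi_R|\le CR^{-2}1_{|v|>R}$.
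* For (LFP), symmetrize the double integral and use $(F+F')|v-v'|^{-d-\alpha}\ge cFF'$. Also $|L^*\chi_R|\le C1_{|v|>R}+CR^{-\alpha}$.

### 2.2 Green's formula

Let $O\subset\mathbb R^N$ be a bounded Lipschitz domain. Let $V:Y\to\mathbb R^N$ be continuous, and let $S$ be locally bounded on $\overline O\times Y$. A *solution* of $V\cdot\nabla_yh=Mh+S$ is a bounded function on $O\times Y$, with a bounded trace on $\partial O\times Y$, such that
$$\iint\big[h(V\cdot\nabla\phi+M^*\phi)+S\phi\big]\,d\lambda\,dy=\int_{\partial O}\int h\phi\,V\cdot n\,d\lambda\tag{9}$$
for all $\phi\in C_c^\infty(\overline O\times Y)$. By approximation, $\phi$ may be merely Lipschitz in $y$.

Problem (3) is understood in this sense. So is (1), with $O=(0,T)\times\Omega$ and $V=(\varepsilon^{2s},\varepsilon v)$. For (1), the traces at times $0$ and $T$ are the values of the weak-$*$ continuous representative.

We use *inward mollification*. Cover $\overline O$ by finitely many balls $B$, each having a probability density $j\in C_c^\infty$ with $y+\ell\operatorname{supp}j\subset O$ for $y\in\overline O\cap\overline B$ and $0<\ell\le1$. On $\overline O\cap B$, set $h_\ell(y)=\int h(y+\ell y')j(y')\,dy'$.

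**Lemma 4.** *Every solution satisfies $D(h)\in L^1_{\rm loc}(\overline O\times Y)$ and*
$$\int_{\partial O}\int h^2\phi\,V\cdot n+\iint D(h)\phi=\iint\big[h^2(V\cdot\nabla\phi+M^*\phi)+2Sh\phi\big].\tag{10}$$
*Moreover $D(h_\ell-h)\to0$ in $L^1_{\rm loc}$, and $h_\ell\to h$ on the boundary in $L^2_{\rm loc}(|V\cdot n|)$.*

*Proof.* By a partition of unity, assume $\phi$ is supported in $B\times Y$. The function $h_\ell$ is smooth in $y$ and solves the equation with source $S_\ell$. So $Mh_\ell$ is locally bounded. By (7) and the divergence theorem, (10) holds for $h_\ell$ and for $h_\ell-h_{\ell'}$.

For $\phi\ge0$, the identity for $h_\ell$ bounds $\iint D(h_\ell)\phi$ uniformly. Lower semicontinuity gives $D(h)\in L^1_{\rm loc}$. For $\theta\ge0$, the quantity $\int D(\cdot)\theta\,d\lambda$ is a squared Hilbert seminorm in the velocity variable alone. Continuity of translations therefore gives $D(h_\ell-h)\to0$ in $L^1_{\rm loc}$.

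The identity for the difference now gives
$$\int_{\partial O}\int(h_\ell-h_{\ell'})^2\phi\,V\cdot n\to0\qquad(\ell,\ell'\to0).$$
Since $h_\ell-h_{\ell'}$ is uniformly bounded, this extends by density to every bounded measurable $\phi$ with compact support in $B\times Y$. Choose $\phi=\operatorname{sign}(V\cdot n)1_K$ with $K$ compact. Then the boundary values of $h_\ell$ are Cauchy in $L^2_{\rm loc}(|V\cdot n|)$. By (9), their limit is the trace of $h$. Finally, let $\ell\to0$ in (10). ∎

Suppose $h=(1-a)h\circ R_x+ab$ for incoming velocities, where $b$ is any number. For radial $\theta$, the substitution $v\mapsto R_xv$ gives
$$\begin{aligned}\int h\,\theta\,(v\cdot n)F&=a\int_{v\cdot n>0}(h-b)\,\theta\,(v\cdot n)F,\\ \int(h-b)^2\theta\,(v\cdot n)F&=a(2-a)\int_{v\cdot n>0}(h-b)^2\theta\,(v\cdot n)F.\end{aligned}\tag{11}$$
The same identities hold for the measure $z\cdot n\,dm$.

### 2.3 Existence

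In every case there are sub-Markov kernels $P_\tau$ such that $(P_\tau^*\theta-\theta)/\tau\to M^*\theta$ in $L^1(\lambda)$ for all test functions $\theta$. For $L$ in (B), take $P_\tau=I+\tau L_\tau$, where $L_\tau g=\int\min(k,1/\tau)(g'-g)F'dv'$. Otherwise take the space-homogeneous semigroup $P_\tau=e^{\tau M}$. When $M=L$, we have $P_\tau1=1$.

By the area formula, almost every line in a given direction meets $\partial O$ transversally in finitely many points. Lebesgue measure on such lines corresponds to $|V\cdot n|$ times surface measure, up to the factor $|V|$. Given interior values and outgoing boundary values of $h$, we can therefore solve
$$\tau V\cdot\nabla\tilde h+\tilde h=P_\tau h+\tau S\tag{12}$$
along lines. The incoming data are computed from the outgoing values of $h$ by the boundary and initial conditions. Each value of $\tilde h$ is an average of an incoming value and of values of the right side at the same velocity.

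The map $h\mapsto\tilde h$ preserves order and bounded monotone limits. If it preserves a bounded order interval, iteration from the bottom of the interval converges to a fixed point. If the interval does not depend on $\tau$, any weak-$*$ limit of these fixed points and their traces as $\tau\to0$ solves (9) with the boundary condition.

**Proposition 5.** *For bounded $h_{\rm in}$, problem (1)–(2) has a unique solution. It satisfies $\inf h_{\rm in}\le h\le\sup h_{\rm in}$ and*
$$\|h(T)\|_{\mathcal H}^2+\varepsilon^{-2s}\!\int_0^T\!\!\iint D(h)F+\varepsilon^{1-2s}\!\int_0^T\!\!\int_{\partial\Omega}\int_{v\cdot n>0}\!a(2-a)(h-b)^2(v\cdot n)F=\|h_{\rm in}\|_{\mathcal H}^2.\tag{13}$$
*The solution map thus extends to a contraction semigroup on $\mathcal H$.*

*Proof.* Scheme (12) preserves $[\inf h_{\rm in},\sup h_{\rm in}]$, which gives existence. For any solution, take $\phi=\chi_R(v)$ in (10) and let $R\to\infty$, using (8). If $a\equiv0$, the wall term vanishes for each $R$. Otherwise the flux is finite and $\int(h-b)(v\cdot n)F=0$, so (11) gives the stated wall term. Identity (13) implies uniqueness. ∎

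## 3. The limit form: proof of Theorem 1(i)

Norms on $\Omega\times W$ are those of $L^2(dx\,dm)$. On $\Sigma$, let $m_\partial$ be $|z\cdot n|\,dm$ times surface measure.

**Definition.** A *profile* of $u\in L^\infty(\Omega)$ consists of a bounded function $H=u+G$ on $\Omega\times W$, a bounded trace of $H$ on $\Sigma$, and a function $b\in L^\infty(\partial\Omega)$, such that:

* **(P1)** $\iint(Hz\cdot\nabla\phi+G\Lambda^*\phi)\,dm\,dx=\int_\Sigma H\phi\,z\cdot n\,dm$ for all $\phi\in C_c^\infty(\overline\Omega\times W)$;
* **(P2)** $H=(1-a)H\circ R_x+ab$ on $\Sigma_-$;
* **(P3)** $\mathcal N(H)^2:=\|G\|^2+\int_{\Sigma_+}a(H-b)^2dm_\partial<\infty$.

We assume no regularity of $u$ and no relation between $b$ and $u$. For $\psi\in C^\infty(\overline\Omega)$ put
$$J_R(H,\psi)=-\iint\chi_R\,G\;z\cdot\nabla\psi\,dm\,dx .$$
The integral converges because $s<1$ implies $|z|\chi_R\in L^2(m)$.

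The operator $\Lambda$ commutes with dilations. So, with $H^r(x,w)=H(x,rw)$ and $\ell=r^{1-\beta}$,
$$\ell\,z\cdot\nabla H^r=\Lambda G^r,\qquad\|G^r\|=\ell^s\|G\|,\qquad\int_{\Sigma_+}a(H^r-b)^2dm_\partial\le\ell^{2s-1}\mathcal N(H)^2.\tag{14}$$

**Lemma 6.** *If $u$ has a profile, then $\|u\|_{H^s}\le C(\|u\|_{L^2}+\|G\|)$.*

*Proof.* Choose $\theta_i\in C_c^\infty(\{1<|w|<2\})$ such that $\int z\theta_i\,dm$ is the $i$-th basis vector. Testing (14) gives, in $\mathcal D'(\Omega)$,
$$\partial_iu=-\operatorname{div}\int zG^r\theta_i\,dm+\ell^{-1}\int G^r\Lambda^*\theta_i\,dm.\tag{15}$$
Both integrals have $L^2(\Omega)$ norm at most $Cg(\ell)$, where $g(\ell)=\ell^s\|G1_{r<|w|<2r}\|$. By Fubini's theorem,
$$\int_0^\infty g(\ell)^2\ell^{-1-2s}d\ell=C\|G\|^2 .$$

Let $u_\ell$ be the inward mollification on $\Omega\cap B$. Both $\nabla u_\ell$ and $\partial_\ell u_\ell$ are convolutions of $\nabla u$ with smooth kernels at scale $\ell$. By (15), their $L^2$ norms are at most $Cg(\ell)/\ell$. For $\zeta\in C_c^\infty(B)$ and $\ell\le1$ it follows that
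$$\|\zeta(u-u_\ell)\|_{L^2}+\ell\|\zeta u_\ell\|_{H^1}\le C\Big(\int_0^\ell g(t)\frac{dt}t+g(\ell)+\ell\|u\|_{L^2}\Big).$$
The left side bounds the $K$-functional of $\zeta u$ for the pair $(L^2(\Omega),H^1(\Omega))$. Since $H^s=(L^2,H^1)_{s,2}$, Hardy's inequality and a partition of unity finish the proof. ∎

**Lemma 7.** *For every profile, the limit $J(H,\psi)=\lim_{R\to\infty}J_R(H,\psi)$ exists, and*
$$|J_R(H,\psi)|\le C\,\mathcal N(H)\,\|\psi\|_{H^s}\qquad(R\ge2).$$

*Proof.* Using Stein's extension, extend $\psi$ to a function in $C_c^\infty(\mathbb R^d)$ with comparable $H^s$ norm. Let $\psi_\ell=j_\ell*\psi$ be an ordinary mollification. Put $\Psi(x,w)=\chi_1(w)\psi_\ell(x)$ with $\ell=|z|$. We claim that
$$\|z\cdot\nabla\Psi\|^2+\sum_{i=0}^2\|(\ell\partial_\ell)^i(\Psi-\psi)\|^2+1_{s>1/2}\int_\Sigma|\Psi-\psi|^2dm_\partial\le C\|\psi\|_{H^s}^2.\tag{16}$$

Each of $\psi_\ell-\psi$, $\ell\nabla\psi_\ell$, $\ell\partial_\ell\psi_\ell$, $(\ell\partial_\ell)^2\psi_\ell$ and $\ell^2\nabla\partial_\ell\psi_\ell$ is obtained from $\psi$ by a Fourier multiplier bounded by $C\min(\ell|\xi|,1)$. Also
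$$\int_0^\infty\min(\ell|\xi|,1)^2\ell^{-1-2s}d\ell=C|\xi|^{2s}.$$
This bounds the interior terms for $\ell\le1$. For $s>1/2$, Hardy's inequality and the scaled trace inequality give
$$\begin{aligned}\int_0^1\|\psi_\ell-\psi\|^2_{L^2(\partial\Omega)}\frac{d\ell}{\ell^{2s}}&\le C\int_0^1\|\ell\partial_\ell\psi_\ell\|^2_{L^2(\partial\Omega)}\frac{d\ell}{\ell^{2s}}\\&\le C\int_0^1\big(\|\ell\partial_\ell\psi_\ell\|_{L^2}^2+\|\ell^2\nabla\partial_\ell\psi_\ell\|_{L^2}^2\big)\frac{d\ell}{\ell^{1+2s}},\end{aligned}$$
and this is bounded in the same way. The region $\ell\ge1$ has finite $m$-measure, and finite $m_\partial$-measure if $s>1/2$. Its contribution is controlled by $\|\psi\|_{L^2}$ and the trace theorem. This proves (16).

For $\phi$ radial in $w$, conditions (P1)–(P2), oddness of $z$ and (11) give
$$\iint G(z\cdot\nabla\phi+\Lambda^*\phi)=\int_{\Sigma_+}a(H-b)\phi\,dm_\partial .$$
For such $\phi$ we also have $|\Lambda^*\phi|\le C\sum_{i\le2}|(\ell\partial_\ell)^i\phi|$. Take $\phi=(\Psi-\psi)(\chi_R-\chi_r)$ and let $r\to0$ by dominated convergence. Since $\chi_R\Psi=\Psi$, we obtain
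$$J_R(H,\psi)=-\iint G\big[z\cdot\nabla\Psi+\Lambda^*((\Psi-\psi)\chi_R)\big]+\int_{\Sigma_+}a(H-b)(\Psi-\psi)\chi_R\,dm_\partial .$$
The bound follows from (16), and the limit exists by dominated convergence. ∎

**Lemma 8.** *For $u\in C^\infty(\overline\Omega)$, problem (3) has a unique solution. The function $H_u=u+G_u$ is a profile with $b=u|_{\partial\Omega}$. It satisfies $|H_u|\le\|u\|_\infty$ and*
$$J(H_u,u)\ge c\,\mathcal N(H_u)^2.\tag{17}$$

*Proof.* Fix $p$ with $q/2<p<\min(q,1-\beta)$. Then $P_\tau|w|^p=e^{-c_0\tau}|w|^p$, where $c_0$ equals $1$, $p(q-p)$ or $q-p$ in the three models. In each case $c_0>0$.

Apply scheme (12) to $G$ with $S=-z\cdot\nabla u$, on the order interval
$$|u+G|\le\|u\|_\infty,\qquad|G|\le K|w|^p .$$
The first constraint is preserved, because $\tilde H=u+\tilde G$ solves
$$\tau z\cdot\nabla\tilde H+\tilde H=P_\tau H+(1-P_\tau1)u$$
with incoming data $(1-a)H\circ R_x+au$. For $|w|\ge1$, the second constraint follows from the first if $K\ge2\|u\|_\infty$. For $|w|\le1$ we have $|z|\le|w|^p$, so
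$$|P_\tau G+\tau S|\le(e^{-c_0\tau}K+\tau\|\nabla u\|_\infty)|w|^p\le K|w|^p$$
for all $\tau\le1$, if $K$ is large. We thus obtain a solution with $|G|\le K\min(|w|^p,1)$, both inside and on $\Sigma$. Since $2p>q$, (P3) holds.

Now let $G$ be any solution of (3). Use (10) with $\phi=\chi_R-\chi_r$, and let $r\to0$ and then $R\to\infty$. Here $\phi\uparrow1$, and $\Lambda^*\phi\to\Lambda^*1$ pointwise and boundedly. With (11) this gives
$$2\lim_{R\to\infty}J_R(u+G,u)=\iint\big(D(G)-G^2\Lambda^*1\big)+\int_{\Sigma_+}a(2-a)G^2dm_\partial.\tag{18}$$
The interior integrand is $2G^2$ for (B), $2|w|^2|\nabla_wG|^2$ for (FP), and $\alpha G^2$ for (LFP). For (FP), Hardy's inequality on rays gives $\|w\cdot\nabla_wG\|\ge\frac q2\|G\|$, since $G\in L^2$. This proves (17). The case $u=0$ gives uniqueness. ∎

**Lemma 9.** *Two profiles of the same function $u$ agree on $\Omega\times W$.*

*Proof.* By linearity, let $u=0$, so that $H=G$. It suffices to show $ab=0$, for then $G$ solves (3) with $u=0$. We may assume $s>1/2$.

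Test (14) with $\varphi(x)(1-\delta(x)/\ell)_+\theta(w)$. The layer $\{\delta<\ell\}$ has volume $O(\ell)$, so
$$\ell\,\Big|\int_\Sigma H^r\varphi\,\theta\,z\cdot n\,dm\Big|\le C\ell^{1/2}\|G^r\|=C\ell^{1/2+s}\|G\| .$$
The traces $H^r$ are uniformly bounded. Hence they tend weakly to $0$ in $L^2_{\rm loc}(m_\partial)$ as $r\to0$. On the other hand, (14) gives $\sqrt a\,(H^r-b)\to0$ in $L^2(\Sigma_+,m_\partial)$. Therefore $ab=0$. ∎

**Boundedness and coercivity.** By definition, $\mathcal E(u,\psi)=J(H_u,\psi)$. Lemma 7 and (17) give
$$\mathcal N(H_u)\le C\|u\|_{H^s}.\tag{19}$$
So $\mathcal E$ extends to a bounded nonnegative form on $H^s$. Lemma 6 and (17) give the equivalence of norms.

If $\mathcal E(u,u)=0$, take smooth $u_i\to u$ in $H^s$. Then $\|G_{u_i}\|\to0$, and (15) with $\ell=1$ gives $\nabla u=0$. Conversely, constants have $G=0$.

**Symmetry.** Consider (B) or (FP). Let $G_i=G_{u_i}$ and $\check G_2(x,w)=G_2(x,-w)$. Then
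$$z\cdot\nabla(G_1\check G_2)=\check G_2\Lambda G_1-G_1\Lambda\check G_2-\check G_2\,z\cdot\nabla u_1-G_1\,z\cdot\nabla u_2 .$$
Integrate against $\phi=\chi_R-\chi_r$. This is justified by inward mollification and the strong convergences of Lemma 4.

The wall term vanishes, because $G_1\check G_2$ takes the same value at $w$ and $R_xw$. The $\Lambda$ terms cancel for (B). For (FP) they give
$$-\iint|w|^2(\check G_2\nabla_wG_1-G_1\nabla_w\check G_2)\cdot\nabla_w\phi .$$
This tends to $0$, since $G_i$ and $|w|\nabla_wG_i$ lie in $L^2$ by (18). The last two terms tend to $-\mathcal E(u_2,u_1)+\mathcal E(u_1,u_2)$, which therefore vanishes.

For (LFP), let $G^B$ solve (3) with $\Lambda=-1$, $\beta=0$ and the same $\alpha,\gamma$. Put
$$G(x,w)=\frac1{\Gamma(\alpha)}\int_0^\infty G^B(x,w/t)\,t^{\alpha-1}e^{-t}dt .$$
Applying $w\cdot\nabla_x$ to $u+G$ multiplies the integrand by $-t$. Applying $w\cdot\nabla_w$ to $G$ multiplies it by $\alpha-t$, after an integration by parts in $t$. Hence $w\cdot\nabla_x(u+G)=w\cdot\nabla_wG-\alpha G$.

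The boundary condition is inherited, and $G\in L^2$ by (14). So $G=G_u$. Substituting $w\mapsto tw$ in $J_R$ and using dominated convergence gives
$$\mathcal E^{LFP}=\mathcal E^{B}/\Gamma(\alpha).\tag{20}$$
This proves Theorem 1(i). ∎

The next statement is what identifies the kinetic limit.

**Proposition 10.** *If $u\in L^\infty(\Omega)$ has a profile $H$, then $u\in H^s$ and $J(H,\psi)=\mathcal E(u,\psi)$ for all $\psi\in C^\infty(\overline\Omega)$.*

*Proof.* By Lemma 6, $u\in H^s$. Truncating and mollifying an extension gives uniformly bounded smooth functions $u_i\to u$ in $H^s$. By Lemma 8 and (19), a subsequence of the profiles $H_{u_i}$ converges weak-$*$, together with the traces and wall values, to a profile $\tilde H$ of $u$.

Lower semicontinuity and (19) give $\mathcal N(H_{u_i}-\tilde H)\le C\|u_i-u\|_{H^s}$. By Lemma 7, $J(\tilde H,\psi)=\mathcal E(u,\psi)$. By Lemma 9, $\tilde H=H$. ∎

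## 4. Convergence: proof of Theorem 1(ii)

Both evolutions are contractions, so we may assume $|h_{\rm in}|\le1$.

**Step 1: rescaling.** Put $\eta=\varepsilon^{1/(1-\beta)}$, $w=\eta v$ and $\mu_\varepsilon(w)=\eta^{-d-\alpha}F(w/\eta)$. Then
$$\varepsilon^{2s}=\eta^q,\qquad F\,dv=\eta^\alpha\mu_\varepsilon\,dw,\qquad\varepsilon^{1-2s}vF\,dv=w\mu_\varepsilon\,dw .$$
We have $\mu_\varepsilon\le C(\eta+|w|)^{-d-\alpha}$. Also $\mu_\varepsilon\to\mu=\gamma|w|^{-d-\alpha}$ locally uniformly in $W$, and $w\mu\,dw=z\,dm$.

Let $\rho^\varepsilon=\pi h^\varepsilon$, $H^\varepsilon(t,x,w)=h^\varepsilon(t,x,w/\eta)$ and $G^\varepsilon=H^\varepsilon-\rho^\varepsilon$. By (8) and (13),
$$\int_0^\infty\!\!\iint|G^\varepsilon|^2(\eta^2+|w|^2)^{\beta/2}\mu_\varepsilon+\int_0^\infty\!\!\int_{\Sigma_+}a(H^\varepsilon-b^\varepsilon)^2(w\cdot n)\mu_\varepsilon\le C.\tag{21}$$
The first term equals $\varepsilon^{-2s}\iint\|h^\varepsilon-\rho^\varepsilon\|_\beta^2\,dx\,dt$. Since $h^\varepsilon$ is bounded, it follows that
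$$h^\varepsilon-\rho^\varepsilon\to0\quad\text{in }L^2(0,T;\mathcal H).\tag{22}$$
Along a subsequence, $\rho^\varepsilon$, $H^\varepsilon$, its trace and $b^\varepsilon$ converge weak-$*$. Call the limits $\rho$, $H=\rho+G$ and $b$.

**Step 2: $H(t)$ is a profile of $\rho(t)$.** Let $\theta\in C_c^\infty(W)$ and let $g$ be bounded. We claim that
$$\eta^{-q}\int g\,L^*[\theta(\eta\,\cdot)]\,F\,dv=\int g(w/\eta)\,\Lambda^*\theta\,dm+o(1)\|g\|_\infty+O(\|g\|_\beta).\tag{23}$$
Indeed, the left side equals:

* for (B), $-\int g(w/\eta)\,\eta^\beta\nu(w/\eta)\,\theta\mu_\varepsilon\,dw$, plus a gain term bounded by $C\int|g|\langle v\rangle^\beta F$;
* for (FP), $\int g(w/\eta)\operatorname{div}(\mu_\varepsilon\nabla\theta)\,dw$, where $\mu_\varepsilon\to\mu$ in $C^1_{\rm loc}(W)$;
* for (LFP), $-\int g(w/\eta)(w\cdot\nabla\theta)\mu_\varepsilon\,dw-\int g(v)\,((-\Delta)^{\alpha/2}\theta)(\eta v)\,F\,dv$.

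These formulas also bound the left side by $C_K\|g\|_\infty\|\theta\|_{C^2}$ when $\theta$ is supported in a fixed compact set $K\subset W$.

Test (1), divided by $\varepsilon^{2s}$, with $\varphi(t,x)\theta(\eta v)$. The time-derivative term is $O(\eta^\alpha)$. In the collision term we may replace $h^\varepsilon$ by $g=h^\varepsilon-\rho^\varepsilon$ and apply (23). In the limit we obtain (P1) integrated in time. Using a countable dense family of test functions, (P1) holds for almost every $t$.

Condition (P2) passes to weak-$*$ limits. Lower semicontinuity in (21) gives $\int_0^\infty\mathcal N(H(t))^2dt<\infty$. By Lemma 6 and Proposition 10,
$$\rho\in L^2(0,T;H^s),\qquad J(H(t),\psi)=\mathcal E(\rho(t),\psi)\quad\text{for a.e. }t.\tag{24}$$

**Step 3: conservation of mass.** For $R\ge2$ put
$$\varrho_R^\varepsilon=\int h^\varepsilon\chi_R(\eta v)F\,dv,\qquad I_R^\varepsilon=\int G^\varepsilon\chi_R\,w\mu_\varepsilon\,dw .$$
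Then $\varrho_R^\varepsilon=\int h^\varepsilon F\,dv+O(\eta^\alpha)$ uniformly. Testing (1) with $\psi(x)\chi_R(\eta v)$, where $\psi\in C^\infty(\overline\Omega)$, gives
$$\Big|\frac d{dt}\int\varrho_R^\varepsilon\psi-\int I_R^\varepsilon\cdot\nabla\psi\Big|\le C\|\psi\|_\infty\big(R^{-q}+1_{\alpha>1}R^{1-\alpha}\big).\tag{25}$$
The first error is the collision term, estimated by (8). The second is the wall term. By (11) and the definition of $b^\varepsilon$, that term equals
$$\int_{\Sigma_+}a(H^\varepsilon-b^\varepsilon)\,\psi\,(\chi_R-1)(w\cdot n)\mu_\varepsilon .$$

By (21) and Cauchy–Schwarz, for $r\ge\eta$ the region $|w|<r$ contributes at most $Cr^{(2-\alpha-\beta)/2}$ to the $L^2_{t,x}$ norm of $I_R^\varepsilon$. This exponent is positive. Hence $I_R^\varepsilon$ is bounded in $L^2_{t,x}$ and converges weakly to $\int G\chi_Rz\,dm$.

Multiply (25) by a function of time, let $\varepsilon\to0$, and then let $R\to\infty$. By (22), (24) and the uniform bound in Lemma 7,
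$$\frac d{dt}\int\rho\psi+\mathcal E(\rho,\psi)=0,\qquad\rho(0)=\rho_{\rm in}.$$
By density this holds for all $\psi\in H^s$. Thus $\rho\in L^2(0,T;H^s)$ and $\partial_t\rho\in L^2(0,T;(H^s)')$. Solutions in this class are unique by the standard energy identity [LM]. Hence $\rho(t)=e^{-tA}\rho_{\rm in}$, and the whole family $\rho^\varepsilon$ converges weak-$*$.

**Step 4: compactness.** We use the averaging lemma of DiPerna and Lions [DL]. If $\Phi\in L^2_{t,x,w}$ and $(\partial_t+w\cdot\nabla_x)\Phi\in L^2_{t,x}H^{-N}_w$, then for $\theta\in C_c^\infty$ the average $\int\Phi\theta\,dw$ is bounded in $L^2_tH_x^{\sigma}$, with $\sigma=1/(2N+2)$, by a constant times the sum of these two norms. Rescaling time shows that the same constant works when $\partial_t$ is replaced by $\eta^\alpha\partial_t$.

By Step 2, $(\eta^\alpha\partial_t+w\cdot\nabla_x)(\mu_\varepsilon H^\varepsilon)$ is locally bounded in $L^2_{t,x}H^{-N}_w$ for $N>2+d/2$. Fix a nonzero $\theta\ge0$ in $C_c^\infty(W)$. After inserting cutoffs, the lemma shows that for each $r>0$ the functions
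$$u_r^\varepsilon=\frac{\int H^\varepsilon\theta(w/r)\mu_\varepsilon\,dw}{\int\theta(w/r)\mu_\varepsilon\,dw}$$
are locally bounded in $L^2_tH^\sigma_x$ as $\varepsilon\to0$. By (21), $\limsup_\varepsilon\|u_r^\varepsilon-\rho^\varepsilon\|_{L^2}\le Cr^{q/2}$. So for a spatial mollifier $j_\tau$ and a compact set $K\subset(0,T)\times\Omega$,
$$\limsup_{\varepsilon\to0}\|\rho^\varepsilon-j_\tau*\rho^\varepsilon\|_{L^2(K)}\le Cr^{q/2}+C_{r,K}\tau^\sigma .$$
For fixed $\tau$, the family $j_\tau*\varrho_2^\varepsilon$ is bounded in $H^1_{\rm loc}$ by (25). Also $\varrho_2^\varepsilon-\rho^\varepsilon\to0$ in $L^2$. Hence $\rho^\varepsilon\to\rho$ in $L^2_{\rm loc}$. Boundedness and (22) give $h^\varepsilon\to\rho$ in $L^2(0,T;\mathcal H)$.

**Step 5: uniformity in time.** The nonincreasing functions $\|h^\varepsilon(t)\|_{\mathcal H}$ converge in $L^2_{\rm loc}$ to the continuous function $\|\rho(t)\|_{L^2}$. They therefore converge uniformly on each interval $[t_0,T]$. This includes $t_0=0$ if $h_{\rm in}=\rho_{\rm in}$.

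By (25) and the Arzelà–Ascoli theorem, $\langle h^\varepsilon(t)-\rho(t),\psi\rangle_{\mathcal H}\to0$ uniformly on $[0,T]$ for smooth $\psi$. By density this is uniform over $\psi$ in the compact set $\rho([0,T])\subset L^2(\Omega)$. Expanding the square gives $\|h^\varepsilon(t)-\rho(t)\|_{\mathcal H}\to0$ uniformly on $[t_0,T]$.

Finally, let $\bar\rho$ be the mean of $\rho_{\rm in}$. Constants are stationary for both evolutions, so for $t\ge T$,
$$\|h^\varepsilon(t)-\rho(t)\|\le\|h^\varepsilon(T)-\rho(T)\|+2\|\rho(T)-\bar\rho\| .$$
The last term tends to $0$ as $T\to\infty$, since $\ker A$ consists of the constants. ∎

With the maximum principle of Proposition 5, this also shows that $e^{-tA}$ is a contraction of $L^\infty$.

## 5. Proof of Theorem 2

By (20), it suffices to treat (B). By the area formula, the billiard map is an almost everywhere defined bijection preserving the finite measure $|\omega\cdot n|\,dS\,d\omega$. By Poincaré recurrence, almost every orbit has infinite total length. So the billiard flow is defined almost everywhere for all times, and it preserves $dx\,d\omega$.

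Set
$$H(x,w)=\int_0^\infty e^{-t}\,T_{-tz}u(x)\,dt .$$
Along each chord, $z\cdot\nabla H=u-H$. On $\Sigma_-$ the path meets the wall immediately, so $H=au+(1-a)H\circ R_x$. Also $|H-u|\le C\min(|z|,1)$. By uniqueness, $H=H_u$.

For $s>1/2$, the integral defining $\mathcal E$ converges absolutely, and the substitution $y=-tz$ gives (4).

If $a\equiv1$, let $t_*$ be the first exit time of the ray $x+t\omega$. Then
$$T_{\ell\omega}u(x)-u(x)=\int_0^{\min(\ell,t_*)}\omega\cdot\nabla u(x+t\omega)\,dt .$$
Since $\int_t^\infty\ell^{-2s}d\ell=t^{1-2s}/(2s-1)$, formula (5) follows.

If $a\equiv0$, let $U_t$ be the unitary group of the billiard flow on $L^2(\Omega\times S^{d-1})$. At fixed $|z|=\ell$ we have $G_u=\int_0^\infty e^{-t}(U_{-t\ell}u-u)\,dt$. The spectral theorem gives
$$\|G_u\|^2_{L^2(\Omega\times S^{d-1})}=\frac12\int_0^\infty e^{-t}\|U_{t\ell}u-u\|^2dt,$$
since both sides have multiplier $\ell^2\xi^2/(1+\ell^2\xi^2)$. By (18), $\mathcal E(u,u)=\iint G_u^2\,dm\,dx$. Integrating in $\ell$ gives (6). ∎

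## 6. Proof of Theorem 3

We may assume $\|g\|_\infty\le1$ and $\sigma\in(s,1)$. Then $|u|\le1$.

**Step 1: tangential derivatives.** We show that for every integer $k\ge0$,
$$\|f\|_{H^k(\partial\Omega)}\le C_k\|(1+A)^{k+1}f\|_{L^2(\Omega)}\qquad(f\in\operatorname{Dom}A^{k+1}).\tag{26}$$

Since $0<1-s<1/2$, we have $H^{s-1}(\Omega)=(H^{1-s}(\Omega))'\subset(H^s(\Omega))'$. Moreover $f\mapsto1_\Omega\nabla f$ is bounded from $H^s(\Omega)$ to $H^{s-1}(\mathbb R^d)$; see [LM]. By convexity, (5) reads
$$\mathcal E(f,\psi)=\langle K(1_\Omega\nabla f),1_\Omega\nabla\psi\rangle .$$
Here $K$ is convolution with $\mathsf k(y)=\frac\kappa{2s-1}\,y\otimes y\,|y|^{-d-2s}$, smoothly cut off beyond the diameter of $\Omega$. It is a pseudodifferential operator of order $2s-2$.

Let $X\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ be tangent to $\partial\Omega$, with flow $\Phi_\tau$. Put $\mathcal E_\tau(f,\psi)=\mathcal E(f\circ\Phi_{-\tau},\psi\circ\Phi_{-\tau})$. This form is obtained by replacing $K$ with $\Pi_\tau^TK\Pi_\tau$, where $\Pi_\tau$ is the pullback of one-forms by $\Phi_{-\tau}$.

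The generator $Z$ of $\Pi_\tau$ is $-X\cdot\nabla$ plus a smooth matrix. Differentiating in $\tau$ replaces $K$ by $Z^TK+KZ$. This is $[X\cdot\nabla,K]$ plus terms of order $2s-2$, so it again has order $2s-2$. Iterating, $\tau\mapsto\mathcal E_\tau$ is $C^\infty$ with values in the bounded forms on $H^s$.

Suppose $(1+A)f=f_1$, and let $J_\tau=\det D\Phi_\tau$. Then
$$\mathcal E_\tau(f\circ\Phi_\tau,\psi)+\int J_\tau\,(f\circ\Phi_\tau)\,\psi=\int J_\tau\,(f_1\circ\Phi_\tau)\,\psi .$$
The left side defines a smooth family of isomorphisms $H^s\to(H^s)'$. If $\tau\mapsto f_1\circ\Phi_\tau$ is $C^{k-1}$ in $H^s$, then it is $C^k$ in $H^{s-1}$, because its derivative is $X\cdot\nabla(f_1\circ\Phi_\tau)$. It follows that $\tau\mapsto f\circ\Phi_\tau$ is $C^k$ in $H^s$.

Induction, starting from $\operatorname{Dom}A\subset H^s$, gives
$$\sum_{i\le k}\|(X\cdot\nabla)^if\|_{H^s}\le C\|(1+A)^{k+1}f\|_{L^2}.$$
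The trace commutes with $\Phi_\tau$. Choosing fields $X$ that agree with coordinate fields in charts of $\partial\Omega$ proves (26).

**Step 2: boundary values.** The trace of $e^{-tA}g$ is bounded by $1$. By (26), its $H^k$ norm is at most $C(1+1/t)^{k+1}$. The same bound holds in $C^{k-d}$ by Sobolev embedding. Interpolation gives
$$\|e^{-tA}g\|_{C^\sigma(\partial\Omega)}\le C(1+1/t)^{\sigma(k+1)/(k-d)} .$$
For large $k$ the exponent is less than $1$. The integral $u=\int_0^\infty e^{-t}e^{-tA}g\,dt$ converges in $H^s$, so $\|u\|_{C^\sigma(\partial\Omega)}\le C$.

**Step 3: reduction to a Dirichlet problem.** Let $U$ be the classical harmonic extension of $u|_{\partial\Omega}$. Then $U\in C^\sigma(\overline\Omega)$ and $|\nabla^iU|\le C_i\delta^{\sigma-i}$ for $i\ge1$. In particular $U\in H^1$.

For $\psi\in C_c^\infty(\Omega)$ we have $\mathcal E(U,\psi)=\int f_0\psi$, where $f_0=-\operatorname{div}(\mathsf k*1_\Omega\nabla U)$. We claim that
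$$|\nabla^if_0|\le C\delta^{\sigma-2s-i}\qquad(i=0,1).\tag{27}$$
Split $\nabla U$ with a smooth cutoff supported in $B(x,\delta(x)/2)$ and equal to $1$ on $B(x,\delta(x)/4)$.

In the near part, put the derivatives on the cutoff times $\nabla U$. This gives $C\delta(x)^{\sigma-2-i}\delta(x)^{2-2s}$.

In the far part, put them on $\mathsf k$, and use $\int_{\Omega\cap B(x,R)}\delta^{\sigma-1}\le CR^{d+\sigma-1}$. A dyadic shell of radius $R\ge\delta(x)/4$ then contributes $CR^{\sigma-2s-i}$. These terms sum because $\sigma<2s$. This proves (27).

The function $u_0=u-U$ has zero trace, so it lies in $H_0^s(\Omega)$. Extend it by zero. On $H_0^s(\Omega)$, the form (5) is $c$ times the form of $(-\Delta)^s$ with $c>0$, because its Fourier multiplier is radial and homogeneous of degree $2s$. Hence
$$c(-\Delta)^su_0=f:=g-u-f_0\ \text{ in }\Omega,\qquad|f|\le C\delta^{\sigma-2s}.$$

By the fractional Hardy inequality, the truncations $f1_{\delta>1/i}$ converge to $f$ in $(H^s_0)'$. So $u_0$ is the Green potential of $f/c$. The Green function of a $C^{1,1}$ domain satisfies [CS, Ku]
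$$\mathcal G(x,y)\le C|x-y|^{2s-d}\min\Big(1,\frac{\delta(x)^s\delta(y)^s}{|x-y|^{2s}}\Big).$$
Treating the cases $\delta(y)\le2|x-y|$ and $\delta(y)>2|x-y|$ separately gives
$$\mathcal G(x,y)\,\delta(y)^{\sigma-2s}\le C\delta(x)^s|x-y|^{\sigma-s-d}.$$
Since $\sigma>s$, we conclude that $|u_0|\le C\delta^s$.

**Step 4: interior estimates.** Fix $x\in\Omega$, put $r=\delta(x)/4$, and let $\tilde u(y)=r^{-s}u_0(x+ry)$. Then $|\tilde u(y)|\le C(1+|y|)^s$ on $\mathbb R^d$, and $|(-\Delta)^s\tilde u|\le C$ in $B_2$.

The interior estimates of [RS, §2] bound $\|\tilde u\|_{C^{p}(B_{1/2})}$, for every $p<2s$, by
$$C\Big(\|\tilde u\|_{L^\infty(B_2)}+\|(-\Delta)^s\tilde u\|_{L^\infty(B_2)}+\int\frac{|\tilde u(y)|\,dy}{(1+|y|)^{d+2s}}\Big).$$
They also bound the $C^{2s+\vartheta}(B_{1/2})$ norm when $L^\infty$ is replaced by $C^\vartheta$.

Since $2s>1$, the first estimate gives $|\nabla u_0|\le C\delta^{s-1}$. The same bound holds for $U$, hence for $u$. It implies $\|u\|_{C^s(\overline\Omega)}\le C$.

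If $\|g\|_{C^\vartheta}\le1$, then (27) bounds $(-\Delta)^s\tilde u$ in $C^\vartheta(B_2)$. The second estimate, with the bounds on $U$, gives the weighted Hölder bound for $|x-y|<\delta(x)/8$. For the remaining pairs it follows from the gradient bound.

**Step 5: optimality.** We adapt the one-dimensional example of [CMP2]. Let $\Omega$ be the unit ball, where $(-\Delta)^s(1-|x|^2)_+^s$ is constant. Fix a nonzero radial $\psi_0\ge0$ in $C_c^\infty(\Omega)$. Then
$$\int_\Omega(-\Delta)^s\psi_0=-\int_{\mathbb R^d\setminus\Omega}(-\Delta)^s\psi_0>0 .$$
So we can choose $c_1$ such that, for $u=(1-|x|^2)^s_+-c_1\psi_0$, the function $f=c(-\Delta)^su\in C^\infty(\overline\Omega)$ has zero integral over $\Omega$.

The functional $\psi\mapsto\mathcal E(u,\psi)-\int_\Omega f\psi$ vanishes on $H_0^s$ and on constants, and it is rotation invariant. Averaging $\psi$ over rotations shows that it vanishes on all of $H^s$. Thus $Au=f$ and $u+Au\in C^s(\overline\Omega)$. But $u\notin C^{p}(\overline\Omega)$ for any $p>s$. ∎

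## References

* [AS] P. Aceves-Sánchez, C. Schmeiser, *Fractional diffusion limit of a linear kinetic equation in a bounded domain*, arXiv:1607.00855.
* [Be] L. Béthencourt, *Fractional diffusion limit for a kinetic Fokker–Planck equation with diffusive boundary conditions in the half-line*, arXiv:2211.15212.
* [BF] L. Béthencourt, N. Fournier, *Fractional diffusion in convex domains and reflected isotropic stable processes*, arXiv:2503.13071.
* [BM] É. Bouin, C. Mouhot, *Quantitative fluid approximation in transport theory: a unified approach*, arXiv:2011.07836.
* [C1] L. Cesbron, *Anomalous diffusion limit of kinetic equations in spatially bounded domains*, Comm. Math. Phys. 364 (2018).
* [C2] L. Cesbron, *Fractional diffusion limit of a linear Boltzmann model with reflective boundaries in a half-space*, arXiv:2003.12534.
* [CMP1] L. Cesbron, A. Mellet, M. Puel, *Fractional diffusion limit of a kinetic equation with diffusive boundary conditions in the upper-half space*, arXiv:1805.04903.
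* [CMP2] L. Cesbron, A. Mellet, M. Puel, *Fractional diffusion limit of a kinetic equation with diffusive boundary conditions in a bounded interval*, arXiv:2107.01011.
* [CMT] L. Cesbron, A. Mellet, K. Trivisa, *Anomalous transport of particles in plasma physics*, Appl. Math. Lett. 25 (2012).
* [CS] Z.-Q. Chen, R. Song, *Estimates on Green functions and Poisson kernels for symmetric stable processes*, Math. Ann. 312 (1998).
* [DL] R. DiPerna, P.-L. Lions, *Global weak solutions of Vlasov–Maxwell systems*, Comm. Pure Appl. Math. 42 (1989).
* [FT] N. Fournier, C. Tardif, *Anomalous diffusion for multi-dimensional critical kinetic Fokker–Planck equations*, arXiv:1812.06806.
* [HPT] M. Herda, M. Pegon, I. Tristani, *Fractional hypocoercivity in bounded domains in the anomalous diffusion limit*, arXiv:2512.20222.
* [Ku] T. Kulczycki, *Properties of Green function of symmetric stable processes*, Probab. Math. Statist. 17 (1997).
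* [LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.
* [LP] G. Lebeau, M. Puel, *Diffusion approximation for Fokker–Planck with heavy tail equilibria: a spectral method in dimension 1*, arXiv:1711.03060.
* [Mi] S. Mischler, *Kinetic equations with Maxwell boundary conditions*, Ann. Sci. Éc. Norm. Supér. 43 (2010).
* [MMM] A. Mellet, S. Mischler, C. Mouhot, *Fractional diffusion limit for collisional kinetic equations*, Arch. Ration. Mech. Anal. 199 (2011).
* [RS] X. Ros-Oton, J. Serra, *The Dirichlet problem for the fractional Laplacian: regularity up to the boundary*, J. Math. Pures Appl. 101 (2014).
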